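# A telescoping proof of the Hikami–Inoue gluing theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hikami and Inoue showed that a periodic cluster pattern along a braid solves the edge and completeness equations of the octahedral triangulation of the closed braid. We give a short proof of all these equations at once. Each side of the cusp triangulation receives a number, and each shape parameter is the ratio of the numbers on its two sides. The product along any closed curve therefore telescopes.

## 1. Introduction

The main theorem of Hikami and Inoue [HI, Theorem 3.1] concerns a knot $K$ given as a closed braid. Each crossing gives four cluster mutations and four ideal tetrahedra, and these tetrahedra triangulate $S^3\setminus(K\cup\{p,q\})$. The theorem says that if the cluster variables return to their initial values, then the shapes given by the $y$-variables satisfy Thurston's edge (consistency) and completeness equations.

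**Previous proofs.**

- Hikami and Inoue check the central edge of each octahedron. They then draw the cusp for four configurations of two consecutive crossings and verify an identity in each. The remaining cases are left to the reader.
- The shortest proof I know is due to Cho, Yoon and Zickert [CYZ, §3]. They use five tetrahedra per crossing and assume $x_{3i-2}\ne -x_{3i+1}$. They construct a sign cocycle on the boundary, derive an obstruction cocycle from it, and match ten signed Ptolemy relations with the mutations. The equations then follow from the theory of Ptolemy varieties [GTZ, §12].
- Nagao, Terashima and Yamazaki [NTY] prove an analogue for mapping tori. They obtain the edge equations by an induction with several cases, and then compute the holonomy around a puncture.
- The octahedral equations are also analysed, segment by segment and region by region, in [KKY] and [M].

**What is new.** The contribution is the proof in Section 3. One identity, (4), gives the equations for all edges, the meridian and the longitude. The proof does not distinguish crossing signs, neighbouring crossings or types of edge. It uses no representations or obstruction classes, and it quotes no theorem.

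The numbers placed on the sides are not new. Up to sign they are Penner's $h$-lengths [P] and the short-edge parameters of Zickert [Z, GTZ]. The simplification is that the orientation of the punctured disc supplies their signs, after which nothing else from the Ptolemy theory is needed.

Section 2 only recalls the objects in the statement. An appendix proves the other theorem of [HI], the braid relation, which the main proof does not use.

## 2. The statement

### The disc

Take a disc with boundary points $p$ (bottom) and $q$ (top), and with $n\ge2$ punctures in a horizontal row. Draw arcs $1,4,\dots,3n+1$ from $p$ to $q$, so that the $i$-th puncture lies between arcs $3i-2$ and $3i+1$. The first and last of these arcs form the boundary. Join the $i$-th puncture to $p$ by arc $3i-1$ and to $q$ by arc $3i$. Arc $j$ carries the cluster variable $x_j$.

In each triangle, draw an arrow from each side to the next side counterclockwise, and cancel opposite arrows. This gives the quiver of [HI], made of the cycles
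$$3i-2\to 3i-1\to 3i+1\to 3i\to 3i-2 .$$
The $y$-variables are $y_j=\prod_{k\to j}x_k\big/\prod_{j\to k}x_k$.

### Flips and shapes

Each mutation below is a flip of the diagonal of a quadrilateral (cf. [FST]). Number its vertices $0,1,2,3$ counterclockwise, so that the flip replaces $13$ by $02$. Write $\lambda_{ab}=\lambda_{ba}$ for the variable on the arc $ab$. The exchange relation and the $y$-variable of the old diagonal are
$$
\lambda_{02}\lambda_{13}=\lambda_{01}\lambda_{23}+\lambda_{03}\lambda_{12},
\qquad
y=\frac{\lambda_{01}\lambda_{23}}{\lambda_{03}\lambda_{12}}. \tag{1}
$$

The flip attaches an oriented tetrahedron $[0123]$, with *old* faces $013,123$ and *new* faces $012,023$. Its edges have the shapes
$$
z_{01}=z_{23}=1+y,\qquad z_{02}=z_{13}=-\frac1y,\qquad z_{03}=z_{12}=\frac{y}{1+y}. \tag{2}
$$
These have the usual form $z,\ 1/(1-z),\ 1-1/z$.

### The operators

The operator $\mathsf R_i^{\pm1}\colon x\mapsto\tilde x$ consists of four flips $N,W,E,S$, performed in that order. The table lists them for $i=1$, with $u,w$ the first two punctures. For general $i$, add $3i-3$ to the arc numbers. The intermediate variable $x_*$, called $x_c$ in [HI], sits on the arc $uw$.

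| | flip | vertices $0,1,2,3$ | $\lambda_{01},\lambda_{12},\lambda_{23},\lambda_{03}$ | $\lambda_{13}\to\lambda_{02}$ | shape at $uw$ |
|---|---|---|---|---|---|
| $\mathsf R$ | $N$ | $u,p,w,q$ | $x_2,x_5,x_6,x_3$ | $x_4\to x_*$ | $-1/y_4$ |
| | $W$ | $q,p,w,u$ | $x_1,x_5,x_*,x_3$ | $x_2\to\tilde x_3$ | $\tilde y_1/y_1$ |
| | $E$ | $u,w,p,q$ | $x_*,x_5,x_7,x_3$ | $x_6\to\tilde x_5$ | $\tilde y_7/y_7$ |
| | $S$ | $q,w,p,u$ | $\tilde x_3,x_5,\tilde x_5,x_3$ | $x_*\to\tilde x_4$ | $-\tilde y_4$ |
| $\mathsf R^{-1}$ | $N$ | $u,p,w,q$ | $x_2,x_5,x_6,x_3$ | $x_4\to x_*$ | $-1/y_4$ |
| | $W$ | $p,u,w,q$ | $x_2,x_*,x_6,x_1$ | $x_3\to\tilde x_2$ | $\tilde y_1/y_1$ |
| | $E$ | $u,p,q,w$ | $x_2,x_7,x_6,x_*$ | $x_5\to\tilde x_6$ | $\tilde y_7/y_7$ |
| | $S$ | $p,u,q,w$ | $x_2,\tilde x_6,x_6,\tilde x_2$ | $x_*\to\tilde x_4$ | $-\tilde y_4$ |

The result is a copy of the original triangulated disc with $u$ and $w$ exchanged. Two surviving arcs are renumbered: $(\tilde x_2,\tilde x_6)=(x_5,x_3)$ for $\mathsf R$, and $(\tilde x_3,\tilde x_5)=(x_6,x_2)$ for $\mathsf R^{-1}$. All other variables are unchanged.

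The last column rewrites (2) in the notation of [HI, Table 1]. For example, in the second row $1+y=x_2\tilde x_3/(x_3x_5)=\tilde y_1/y_1$.

### The triangulation

Let $K$ be the closure of $\sigma_{k_1}^{\varepsilon_1}\cdots\sigma_{k_m}^{\varepsilon_m}$. Perform the corresponding $4m$ flips, and identify the last disc with the first according to the arc numbers. Every generator occurs in the word, because $K$ is a knot. Hence every triangle is created by one flip and removed by one flip. Glue the corresponding new and old faces. The orientations of the tetrahedra are compatible, since
$$\partial[0123]=[013]+[123]-[012]-[023].$$

This is the triangulation used in [HI]: the standard triangulation of $S^3\setminus(K\cup\{p,q\})$ with poles $p,q$ and one tetrahedron in each corner of each crossing [T; W, §3]. Its gluing rules are visible in the table. The tetrahedra $N,W,S,E$ surround $uw$ and are glued alternately along $uwp$ and $uwq$, forming an octahedron. Changing the sign of the crossing exchanges the roles of $p$ and $q$. The remaining faces $pqu$ and $pqw$ lie beside the strands, and are glued along them to the adjacent corners of the same region.

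### The equations

Truncate the vertices of the tetrahedra. The resulting small triangles form an oriented surface $\Sigma$, consisting of a torus and two spheres. The small triangle at $v$ has corners $va,vb,vc$, named after the edges they lie on. These are in positive order when $(v,a,b,c)$ is an even permutation of $(0,1,2,3)$. The corner $va$ carries the shape $z_{va}$.

Let $\gamma$ be an oriented closed *normal* curve on $\Sigma$, meaning that it cuts off one corner each time it crosses a small triangle. Put
$$H(\gamma)=\prod z^{\pm1},$$
where $z$ runs over the shapes of these corners. The exponent is $+1$ for a corner on the left of $\gamma$ and $-1$ for a corner on the right.

The *edge equations* say that $H=1$ for the small loop around each vertex of $\Sigma$. The *completeness equations* say that $H=1$ for a meridian and a longitude.

> **Theorem 1** ([HI, Theorem 3.1]). Let $x[j+1]=\mathsf R_{k_j}^{\varepsilon_j}(x[j])$ for $1\le j\le m$, and suppose that $x[m+1]=x[1]$. Then $H(\gamma)=1$ for every closed normal curve $\gamma$ on $\Sigma$. In particular, all edge and completeness equations hold.

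The cluster variables are non-zero complex numbers, as they must be for the $y$-variables and the shapes to be defined. Section 4 also covers the degenerate case $x_*=0$. The knot need not be hyperbolic.

## 3. Proof of Theorem 1

**Step 1: a number on each side.** A directed side $s$ of $\Sigma$ lies in a face $vab$ and runs, near $v$, from the edge $va$ to the edge $vb$. This face is a triangle of the disc. Define
$$
h(s)=h(v;a,b)=\pm\frac{\lambda_{ab}}{\lambda_{va}\lambda_{vb}}, \tag{3}
$$
with the plus sign exactly when $v,a,b$ run counterclockwise in the disc. Reversing $s$ changes the sign of $h(s)$.

A triangle keeps its orientation and its three variables from the flip that creates it to the flip that removes it. This is also true when it passes from the last disc to the first, because $x[m+1]=x[1]$. So the tetrahedra on both sides of a face give the same value of $h(s)$.

**Step 2: each shape is a ratio.** We claim that in every tetrahedron
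$$
z_{va}=\frac{h(v;a,c)}{h(v;a,b)}\qquad\text{whenever $(v,a,b,c)$ is even.} \tag{4}
$$

Put $[ab]=\lambda_{ab}$ for $a<b$, and $[ba]=-[ab]$. A triple of vertices runs counterclockwise exactly when it has an even number of inversions. Hence $h(v;a,b)=[ab]/([va][vb])$, and the right side of (4) is
$$\frac{[vb][ac]}{[vc][ab]}.$$
This expression and $z_{va}$ are both unchanged by the double transpositions of $(v,a,b,c)$, so we may take $v=0$. For $a=1,2,3$, relation (1) gives the values
$$
\frac{\lambda_{02}\lambda_{13}}{\lambda_{03}\lambda_{12}}=1+y,\qquad
-\frac{\lambda_{03}\lambda_{12}}{\lambda_{01}\lambda_{23}}=-\frac1y,\qquad
\frac{\lambda_{01}\lambda_{23}}{\lambda_{02}\lambda_{13}}=\frac{y}{1+y}.
$$
These are the shapes (2).

**Step 3: telescope.** Let $\gamma$ cross the sides $s_0,s_1,\dots,s_r=s_0$. Direct each of them from the left of $\gamma$ to its right. Let $z$ be the shape of the corner between $s_{j-1}$ and $s_j$.

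If this corner is on the left, both sides start at it and $\gamma$ turns positively about it. Then (4) gives $h(s_j)/h(s_{j-1})=z$. If it is on the right, both sides end at it and $\gamma$ turns negatively about it. The two minus signs cancel, and the ratio is $z^{-1}$. Therefore
$$
H(\gamma)=\prod_{j=1}^r\frac{h(s_j)}{h(s_{j-1})}=1. \qquad\blacksquare
$$

## 4. Remarks

**Geometric meaning.** Dividing the exchange relation by $\lambda_{01}\lambda_{02}\lambda_{03}$ gives $h(0;1,3)=h(0;1,2)+h(0;2,3)$, and likewise at the other vertices. So the small triangles are triangles in $\mathbb C$ with side vectors $h$, glued by translations.

**Other flip sequences.** The proof never uses the table. It applies unchanged, for instance, to the five-flip form of $\mathsf R$ used in [CYZ].

**Degenerate octahedra.** The division by $x_*$ can be removed from $\mathsf R$, since
$$\tilde x_4=\frac{x_3x_5(x_1+x_4+x_7)+x_1x_7x_*}{x_2x_6}.$$
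For $\mathsf R^{-1}$, exchange $x_3x_5$ and $x_2x_6$. So the pattern and its $y$-variables still make sense when some $x_*$ vanishes, provided all $x[j]_i\neq0$. Some shapes then degenerate, but the equations remain true with denominators cleared.

To see this, write $H(\gamma)=F/G$. Here $F$ and $G$ are signed products of factors $z$ and $1-z$, with $z$ taken from the last column of the table. Run Section 3 for generic $x[1]$, without assuming periodicity. The only change is that a side passing from the last disc to the first has two values of $h$. They are the same signed Laurent monomial, evaluated at $x[m+1]$ and at $x[1]$. Step 3 therefore gives an identity of rational functions
$$F=G\prod_i\bigl(x[m+1]_i/x[1]_i\bigr)^{\nu_i},\qquad \nu_i\in\mathbb Z .$$
Both sides are regular wherever all $x[j]_i\ne0$. Thus $F=G$ at every such periodic pattern.

## Appendix. The braid relation

Hikami and Inoue prove the following by expanding both sides. The proof here identifies $\mathsf R_i$ with the classical Hurwitz move. The use of vectors on strands and regions is adapted from [IK] and [CYZ, §4].

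> **Theorem 2** ([HI, Theorem 2.3]). As rational maps, $\mathsf R_i\mathsf R_{i+1}\mathsf R_i=\mathsf R_{i+1}\mathsf R_i\mathsf R_{i+1}$, and $\mathsf R_i\mathsf R_j=\mathsf R_j\mathsf R_i$ for $|i-j|>1$.

*Proof.* Write $\langle\,,\rangle$ for the determinant on $\mathbb C^2$. Define $M_{v,t}\in SL_2(\mathbb C)$ by $M_{v,t}\,\xi=t\langle v,\xi\rangle v-\xi$. Then $gM_{v,t}g^{-1}=M_{gv,t}$ for $g\in SL_2(\mathbb C)$.

Given vectors $P,Q_0$ and pairs $(v_1,t_1),\dots,(v_n,t_n)$, put $M_i=M_{v_i,t_i}$ and $Q_i=M_iQ_{i-1}$, and set
$$x_{3i+1}=\langle P,Q_i\rangle,\qquad x_{3i-1}=\langle P,v_i\rangle,\qquad x_{3i}=\langle v_i,Q_{i-1}\rangle .$$
Then
$$Q_{i-1}+Q_i=t_ix_{3i}v_i,\qquad x_{3i-2}+x_{3i+1}=t_ix_{3i-1}x_{3i}. \tag{5}$$
Every $x$ with non-zero entries arises in this way. Choose $P,Q_0$ with $\langle P,Q_0\rangle=x_1$, and then successively solve for $v_i$ in the basis $P,Q_{i-1}$ and for $t_i$ in (5).

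Let $\eta_i$ replace $(v_i,t_i),(v_{i+1},t_{i+1})$ by $(v_{i+1},t_{i+1}),(M_{i+1}v_i,t_i)$. Distant moves commute. Both $\eta_1\eta_2\eta_1$ and $\eta_2\eta_1\eta_2$ reverse $(t_1,t_2,t_3)$ and send $(v_1,v_2,v_3)$ to $(v_3,\,M_3v_2,\,M_3M_2v_1)$. So the $\eta_i$ satisfy the braid relations, and it suffices to show that $\eta_i$ induces $\mathsf R_i$.

Take $i=1$. The move preserves $M_2M_1$, so only $x_2,\dots,x_6$ can change. The definitions give $\tilde x_2=x_5$ and $\tilde x_6=x_3$. Cramer's rule gives $x_4v_1=x_2Q_1-x_3P$, and hence
$$x_4\langle v_2,v_1\rangle=x_2x_6+x_3x_5. \tag{6}$$
Thus $\langle v_2,v_1\rangle=x_*$. Using (5) and (6),
$$
\begin{aligned}
x_2\tilde x_3&=x_2\langle v_2,Q_0\rangle=x_2(t_1x_3x_*-x_6)=x_1x_*+x_3x_5,\\
x_6\tilde x_5&=x_6\langle P,M_2v_1\rangle=x_6(t_2x_5x_*-x_2)=x_7x_*+x_3x_5 .
\end{aligned}
$$
Finally, $\langle M_2v_1,v_2\rangle=x_*$, so (6) for the new configuration reads $\tilde x_4x_*=x_3x_5+\tilde x_3\tilde x_5$. These are the four exchange relations of $\mathsf R$. ∎
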